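\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\A{{\cal A}}
\def\S{\mathfrak{S}}
\def\s{\operatorname{sys}}

\title{On the systolic area near the round sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balacheff proved that every conformal direction at the round metric of the $2$-sphere is tangent to a path of metrics along which the systolic area (area divided by squared systole) never falls below its round value, and exceeds it unless the direction is a homothety. We give a short proof, with an explicit path and an explicit gain. A second-order term increases the area near two well-chosen poles, and the systole is estimated on the single family of parallels around these poles.
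\end{abstract}

\section{Introduction}

Let $g$ be a smooth Riemannian metric on $S^2$. Write $\A(S^2,g)$ for its area and $\s(S^2,g)$ for its {\it systole}, the least length of a non-constant closed geodesic. The {\it systolic area} is the scale-invariant ratio
$$
\S(S^2,g)=\frac{\A(S^2,g)}{\s(S^2,g)^2}.
$$
C.~Croke \cite{croke} showed that it has a positive lower bound, and R.~Rotman \cite{rotman} obtained the bound $1/32$. The infimum is expected to be $1/(2\sqrt3)$, the value for the double of an equilateral triangle. The round metric $g_0$ gives the larger value $1/\pi$.

\bigskip

We are concerned with the following result of F.~Balacheff \cite{bal}, which expresses that $g_0$ is nevertheless critical.

\bigskip

\noindent {\bf Theorem} {\it Let $f\in C^\infty(S^2,\R)$. There is a smooth family $(\Phi_t)_{t\in\R}$ of positive smooth functions on $S^2$, with $\Phi_0=1$ and $\left.\frac{d\Phi_t}{dt}\right|_{0}=f$, such that
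$$
\S(S^2,\Phi_t\, g_0)\geq \frac1\pi \qquad\text{for all } t.
$$
For each $t\neq0$, equality holds if and only if $f$ is constant.}

\bigskip

The proof in \cite{bal} studies the path $(1+th)^2g_0$, where $h$ has mean zero, and splits into two cases. If $h$ has zero integral on every great circle, it applies minimax theory to a mod $2$ homology class of the space of unoriented unparametrized loops. Otherwise it uses two families of parallel circles, one for each sign of $t$.

Stronger results have since been obtained by heavier methods. Using normal forms of contact forms, J.~C.~\'Alvarez Paiva and F.~Balacheff \cite{apb} treated all deformations that are not tangent to infinite order to Zoll metrics. Using Birkhoff annuli and the Calabi invariant, A.~Abbondandolo, B.~Bramham, U.~Hryniewicz and P.~Salom\~ao \cite{abhs} proved that $g_0$ is a local minimum of $\S$. Neither result is used here.

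\bigskip

Our observation is that the theorem leaves the second derivative of $\Phi_t$ free, so that an error of order $t^2$ in the systole does no harm. Choose an equator on which $f$ has the same mean as on the sphere. After rescaling, the parallels to this equator have length at most $2\pi+O(t^2)$. Adding area of order $t^2$ near the poles, where the parallels are short, outweighs this error. The same parallels serve for both signs of $t$, and the two cases above disappear. The only result we quote is Birkhoff's 1917 bound for the systole by the longest curve of a sweepout, which is the most basic instance of the minimax principle quoted in \cite{bal}.

Averaging over great circles and testing on parallels both come from \cite{bal}, and averaging over isometries goes back to C.~Loewner and P.~Pu \cite{pu}. Changing the area away from the shortest closed orbits is a device used in \cite{apb} and \cite{ls} to show that certain contact forms and metrics are not extremal. What we add is its use as a second-order correction.

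\bigskip

Section 2 contains the whole proof. Section 3, which is not needed for the theorem, shows that parallels also suffice for the particular path studied in \cite{bal}. Section 4 collects some remarks.

\section{An explicit minimizing variation}

We regard $(S^2,g_0)$ as the unit sphere of $\R^3$, and write $\langle\varphi\rangle=\frac1{4\pi}\int_{S^2}\varphi\,dv_{g_0}$ for the mean of a function $\varphi$. We shall derive the theorem from a quantitative statement.

\bigskip

\noindent {\bf Proposition A} {\it Let $h\in C^\infty(S^2,\R)$ have mean zero, and put $L=\frac\pi2\max|\nabla h|$. There is a unit vector $u$ such that, for $L|t|\leq\frac13$, the function
$$
\Psi_t(x)=1+t\,h(x)+3L^2t^2\,(x\cdot u)^2
$$
is positive on $S^2$ and
$$
\S(S^2,\Psi_t\,g_0)\geq\frac1\pi\cdot\frac{1+L^2t^2}{1+\frac12L^2t^2}.
$$}

\bigskip

To deduce the theorem, take $\Phi_t=e^{tf}$ if $f$ is constant; then $\S=1/\pi$ by scale invariance. If $f$ is not constant, apply the proposition to $h=f-\langle f\rangle$, for which $L>0$, and set
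$$
\Phi_t=e^{t\langle f\rangle}\,\Psi_{\tau(t)},\qquad \tau(t)=\frac{\tanh(3Lt)}{3L}.
$$
Then $\Phi_0=1$, and the derivative at $0$ is $\langle f\rangle+h=f$. For $t\neq0$ we have $0<L|\tau(t)|<\frac13$, so $\Phi_t>0$ and $\S(S^2,\Phi_t\,g_0)>1/\pi$.

\bigskip

We turn to the proposition. Since $h$ vanishes somewhere and the sphere has diameter $\pi$, we have $|h|\leq2L$, whence $\Psi_t\geq\frac13$. Since $(x\cdot u)^2$ has mean $\frac13$,
\begin{equation}\label{area}
\A(S^2,\Psi_t\,g_0)=4\pi\langle\Psi_t\rangle=4\pi\,(1+L^2t^2).
\end{equation}
It remains to find $u$ such that, for $L|t|\le\frac13$,
\begin{equation}\label{sys}
\s(S^2,\Psi_t\,g_0)^2\leq4\pi^2\left(1+\tfrac12L^2t^2\right).
\end{equation}

\subsection{Background and notation}

\noindent {\bf Parallels.} Given an orthonormal basis $(e_1,e_2,u)$ of $\R^3$ and $s\in[-1,1]$, the parallel at height $s$ around the axis $u$ is
$$
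\gamma_{u,s}(\theta)=\sqrt{1-s^2}\,(e_1\cos\theta+e_2\sin\theta)+s\,u,\qquad \theta\in\R/2\pi{\mathbb Z}.
$$
The mean of a smooth function $\varphi$ on this circle is denoted by
$$
M_u\varphi(s)=\frac1{2\pi}\int_0^{2\pi}\varphi(\gamma_{u,s}(\theta))\,d\theta .
$$
It does not depend on $e_1,e_2$, and it is smooth in $(u,s)$ for $|s|<1$.

\bigskip

\noindent {\bf Birkhoff's principle.} The parallels around $u$ begin and end at point curves and sweep out the sphere with degree $\pm1$. For this sweepout, Birkhoff's theorem reads as follows.

\begin{theorem}[\cite{birk}; see \cite{cm}, Section 2]\label{birkhoff}
For every smooth metric $g$ on $S^2$ and every $u$, there is a non-constant closed geodesic of $g$ of length at most $\max_{s}\,l_g(\gamma_{u,s})$, where $l_g$ denotes length.
\end{theorem}

If $g=\Psi g_0$, then $l_g(\gamma_{u,s})=2\pi\sqrt{1-s^2}\,M_u\sqrt\Psi\,(s)$. By the Cauchy--Schwarz inequality, it follows that
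\begin{equation}\label{test}
\s(S^2,\Psi g_0)^2\leq4\pi^2\max_{|s|\leq1}\;(1-s^2)\,M_u\Psi(s).
\end{equation}

\bigskip

\noindent {\bf Averaging over equators.}

\begin{lemma}\label{average}
If $\langle h\rangle=0$, the function $u\mapsto M_uh(0)$ has mean zero on $S^2$. In particular, it vanishes somewhere.
\end{lemma}

\noindent {\it Proof.} Let $dR$ be the Haar probability measure of $SO(3)$. For each fixed $x\in S^2$, the point $Rx$ is uniformly distributed on $S^2$. Hence, for any $w\in S^2$, the mean in question equals
$$
\int_{SO(3)}M_{Rw}h(0)\,dR=\frac1{2\pi}\int_0^{2\pi}\int_{SO(3)}h\big(R\,\gamma_{w,0}(\theta)\big)\,dR\,d\theta=\langle h\rangle=0 .
$$
The last assertion follows because $S^2$ is connected. \hfill$\square$

\subsection{Proof of inequality (\ref{sys})}

Choose $u$ with $M_uh(0)=0$. The points $\gamma_{u,s}(\theta)$ and $\gamma_{u,0}(\theta)$ are at spherical distance $|\arcsin s|\leq\frac\pi2|s|$, so
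$$
|M_uh(s)|\leq L|s|.
$$
Using $L|t|\,|s|\leq\frac12L^2t^2+\frac12s^2$ and $3L^2t^2\leq\frac13$, we get
$$
M_u\Psi_t(s)\leq1+L|t|\,|s|+3L^2t^2s^2\leq1+s^2+\tfrac12L^2t^2 .
$$
Therefore
$$
(1-s^2)\,M_u\Psi_t(s)\leq1-s^4+\tfrac12L^2t^2\leq 1+\tfrac12L^2t^2,
$$
and (\ref{test}) gives (\ref{sys}). This proves Proposition A and the theorem. \hfill$\square$

\section{Parity and the uncorrected variation}

On the way to the theorem, \cite{bal} establishes the following statement about one prescribed path.

\bigskip

\noindent {\bf Proposition B} {\it Let $h\in C^\infty(S^2,\R)$ have mean zero, with $h\not\equiv0$. Then $\S(S^2,(1+th)^2g_0)>1/\pi$ for all sufficiently small $t\neq0$.}

\bigskip

This too follows from Theorem \ref{birkhoff}, if the axis is chosen with more care. The first alternative in the proof below is treated as in \cite{bal}. In the second, the fact that an odd function has a zero replaces the space of unoriented loops.

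\begin{lemma}\label{parity}
If $\langle h\rangle=0$, there are $u\in S^2$ and $C>0$ such that $M_uh(s)\leq Cs^2$ for all $s\in[-1,1]$.
\end{lemma}

\noindent {\it Proof.} As $h$ is bounded, it is enough to obtain the inequality near $s=0$. If $M_uh(0)<0$ for some $u$, it holds there by continuity. Otherwise $M_uh(0)=0$ for all $u$, by Lemma \ref{average}. Since $M_{-u}h(s)=M_uh(-s)$, the continuous function $u\mapsto(M_uh)'(0)$ is odd, so it vanishes at some $u$. For this axis, $M_uh(s)=O(s^2)$ by Taylor's formula. \hfill$\square$

\bigskip

\noindent {\it Proof of Proposition B.} Replacing $h$ by $-h$ if necessary, we may assume $t>0$. Take $u$ and $C$ from Lemma \ref{parity}, and $t\leq1/(2C)$ so small that $1+th>0$. For $g_t=(1+th)^2g_0$,
$$
l_{g_t}(\gamma_{u,s})=2\pi\sqrt{1-s^2}\,\big(1+t\,M_uh(s)\big)\leq2\pi\left(1-\tfrac{s^2}2\right)\left(1+\tfrac{s^2}2\right)\leq2\pi .
$$
Thus $\s(S^2,g_t)\leq2\pi$, while $\A(S^2,g_t)=4\pi(1+t^2\langle h^2\rangle)>4\pi$. \hfill$\square$

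\section{Remarks and further directions}

\noindent 1). The strict inequality in the theorem has to depend on the terms of order at least two. When $f$ is odd under the antipodal map, V.~Guillemin \cite{guil} constructed a path of Zoll metrics tangent to $f$, and $\S$ equals $1/\pi$ along that path by A.~Weinstein's theorem \cite{wein}.

\medskip

\noindent 2). The argument of Section 2 applies directly to non-conformal directions. Let $k$ be a smooth symmetric $2$-tensor. Multiples of $g_0$ are accounted for by scaling, so assume $\langle\operatorname{tr}k\rangle=0$. For $|s|<1$, let $k_u(s)$ be the mean of $k(v,v)$ along $\gamma_{u,s}$, where $v$ is the $g_0$-unit tangent vector. The mean of $k(v,v)$ over the unit tangent bundle is $\frac12\langle\operatorname{tr}k\rangle=0$, and $SO(3)$ acts transitively on this bundle. The proof of Lemma \ref{average} therefore gives an axis with $k_u(0)=0$. As $k_u$ is smooth and bounded, $|k_u(s)|\leq L|s|$ for some $L$. For $K>0$ and small $t$, consider the metric
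$$
g_t=g_0+t\,k+Kt^2(x\cdot u)^2g_0 .
$$
Once $Kt^2\leq\frac12$, Theorem \ref{birkhoff} and the Cauchy--Schwarz inequality give
$$
\s(S^2,g_t)^2\leq4\pi^2\sup_{|s|<1}\,(1-s^2)\big(1+t\,k_u(s)+Kt^2s^2\big)\leq4\pi^2\left(1+\tfrac12L^2t^2\right).
$$
Expanding the area element gives $\A(S^2,g_t)=4\pi\big(1+(\frac K3+c)\,t^2\big)+O(t^3)$, where $c$ depends only on $k$. If $\frac K3+c>\frac12L^2$, then $\S(S^2,g_t)>1/\pi$ for small $t\neq0$.

\medskip

\noindent 3). Like \cite{bal}, we work along one path at a time, and we do not recover the local minimality of $g_0$ proved in \cite{abhs}. It would be interesting to know whether that result can be reached by an equally elementary construction of sweepouts.

\end{document}
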